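# The height four Morava stabilizer group by hand

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every prime $p\ge7$ we compute the mod $p$ cohomology of the height four strict Morava stabilizer group, with its internal grading. It has rank 3440, as announced by Salch. The proof uses no computer. One lemma about $\mathfrak{sl}_2$-strings determines the cohomology of Ravenel's complex, and the May spectral sequence then collapses for degree reasons.

## 1. The theorem

Let $p\ge 7$ and $k=\mathbb F_p$. Let $G$ be the strict automorphism group scheme of the height four Honda formal group over $k$. Its cohomology $H^*(G)=H^*(G;k)$ has an internal grading modulo $2(p^4-1)$.

A *weight* is a vector $\lambda\in\mathbb Z^4$ of sum zero such that
$$\sum_{i\in U}\lambda_i\le |U|(4-|U|)\qquad\text{for all }U\subseteq\{1,2,3,4\}.\tag{1}$$
There are 201 weights. *Rotation* permutes the entries cyclically, and *reflection* sends $\lambda$ to $(-\lambda_4,-\lambda_3,-\lambda_2,-\lambda_1)$. Put
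$$\tau(\lambda)=\lambda_1+(\lambda_1+\lambda_2)p+(\lambda_1+\lambda_2+\lambda_3)p^2,\qquad
f_{a_1\dots a_r}=(1+s)^{4-r}\prod_{i=1}^r(1+s^{2a_i-1}).$$
Define polynomials $P_\lambda(s)$, invariant under rotation and reflection, by the following table.

| $\lambda$ | number of weights | $P_\lambda$ |
|---|---|---|
| permutations of $(3,1,-1,-3)$ | 24 | $s^6(1+s)^4$ |
| permutations of $\pm(3,1,-2,-2)$, $(3,0,0,-3)$ | 36 | $s^5f_2$ |
| permutations of $(2,2,-2,-2)$ | 6 | $s^4f_{22}$ |
| $(3,-1,0,-2)$, $(3,0,-2,-1)$, $(3,-2,-1,0)$ | 24 | $s^4f_2$ |
| $(3,0,-1,-2)$, $(3,-2,0,-1)$, $(3,-1,-2,0)$ | 24 | $s^6f_2$ |
| $(1,2,-2,-1)$; $(1,2,-1,-2)$; $(2,1,-1,-2)$ | 4; 8; 4 | $s^3f_2$; $s^5f_2$; $s^7f_2$ |
| $(3,-1,-1,-1)$ | 8 | $s^3f_{23}$ |
| $(2,-1,-1,0)$; $(2,-1,0,-1)$; $(2,0,-1,-1)$ | 8; 8; 8 | $s^2f_{22}$; $s^4f_{22}$; $s^6f_{22}$ |
| $(1,1,-1,-1)$ | 4 | $s^4f_{22}$ |
| $(2,-2,0,0)$; $(2,0,0,-2)$ | 4; 4 | $s^3f_{22}$; $s^5f_{22}$ |
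| $(0,2,0,-2)$ | 4 | $(s^3+s^7)f_2$ |
| $(2,-1,1,-2)$; $(2,-2,1,-1)$ | 4; 4 | $s^3f_{22}+s^6f_2$; $s^5f_{22}+s^4f_2$ |
| $(1,-1,1,-1)$ | 2 | $(s^2+s^8)f_2$ |
| $(1,-1,0,0)$; $(1,0,-1,0)$; $(1,0,0,-1)$ | 4; 4; 4 | $sf_{23}$; $s^3f_{23}$; $s^5f_{23}$ |
| $0$ | 1 | $f_{234}$ |

**Theorem.** *Let $s$ record cohomological degree, and let $t$ record internal degree divided by $2(p-1)$, so that $t^{1+p+p^2+p^3}=1$. For every $p\ge7$, the Poincaré series of $H^*(G)$ is*
$$\sum_\lambda P_\lambda(s)\,t^{\tau(\lambda)}.$$

At $t=1$ this sum is
$$\begin{aligned}&f_{234}+(4s+12s^3+4s^5)f_{23}+(8s^2+8s^3+18s^4+8s^5+8s^6)f_{22}\\&\quad+(2s^2+8s^3+28s^4+44s^5+28s^6+8s^7+2s^8)f_2+24s^6(1+s)^4.\end{aligned}$$
So the total rank is $215\cdot16=3440$, and the Betti numbers are
$$1,5,18,55,129,249,409,551,606,551,409,249,129,55,18,5,1.$$

### Previous work

Heights at most three are treated by Ravenel [R, §6.3]; see also [GWW]. The height four result was announced by Salch [S1]. His argument runs a chain of spectral sequences starting from height two. The last five are not written out, some steps use a computer, and the results are described as provisional.

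The $s^8$ term of the two-variable series printed in [S1] has a few slips, visible as failures of the symmetry $t\mapsto t^p$. For example, $t^{3p^2}$ has coefficient 1 there, whereas $t^{3p}$ has coefficient 2. The table gives 2 for both.

Later work addresses parts of the problem at all heights.

- Salch [S2] proved that the May spectral sequence collapses for sufficiently large $p$, with no explicit bound.
- Kang–Salch [KS], for large $p$, and Dotto–Le Hung [DL], for $p>n+1$ at height $n$, computed the part of internal degree zero. At height four this is 16 of the 3440 dimensions.
- Dotto and Le Hung also report a general degeneration theorem of Ardakov. I have not seen it and do not use it.

A degeneration theorem still leaves the cohomology of a complex of dimension $2^{16}$ to be found. For computer calculations on the closely related pro-$p$ Iwahori subgroups, see [Ko] and the thesis cited there.

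### What is new

This paper gives a complete proof by hand, in all internal degrees and at all primes $p\ge7$. I know of no earlier one. It replaces the chain of spectral sequences in [S1] by one lemma, applied to cohomology modules of dimension at most 24. The only fact about $G$ that it uses is the existence of Ravenel's spectral sequence. Section 6, which is not needed for the theorem, proves the application to $V(3)$ announced in [S1].

Several ideas have precedents. Lemma 2 is an elementary form of Demazure's rank one argument [De], as used by Broer [Br]. Koszul complexes and the coinvariant algebra appear in weight zero in [DL]. The comparison with $\mathfrak{gl}_4$ in Lemma 1 is related to the deformation in [KS].

## 2. Ravenel's complex

Take indices in $\mathbb Z/4=\{1,2,3,4\}$. Let $K$ be the exterior algebra on sixteen generators $e_{ij}$ of degree one. The *length* of $e_{ij}$ is the number $\ell\in\{1,2,3,4\}$ congruent to $j-i$. Set
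$$de_{ij}=\sum_{a=1}^{\ell-1}e_{i,i+a}\,e_{i+a,j}.$$
Give $e_{ij}$ the weight $\varepsilon_i-\varepsilon_j$, where the $\varepsilon_i$ are the standard basis of $\mathbb Z^4$. Extend length and weight additively to monomials. The differential preserves both.

View a monomial as a directed graph. The left side of (1) counts edges leaving $U$ minus edges entering $U$, so every weight that occurs satisfies (1). Give the weight space $K_\lambda$ the internal degree
$$-2\sum_i\lambda_ip^{i-1}=2(p-1)\tau(\lambda).$$

We use the following standard result, whose usual notation is $h_{i,j}=e_{j+1,\,j+i+1}$.

**Ravenel's spectral sequence** [R, Theorems 6.3.1–6.3.5]. *For $p\ge7$ there is a multiplicative spectral sequence $H^*(K)\Rightarrow H^*(G)$. Its differentials raise cohomological degree by one, preserve internal degree modulo $2(p^4-1)$, and strictly lower length.*

### Gradings and types

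We bigrade $K$ by $(s,w)$, where $s$ is cohomological degree and $w=\ell-2s$. Generators of lengths $1,2,3,4$ have $w=-1,0,1,2$, and $d$ has bidegree $(1,-2)$. The part $M^w$ of a bigraded space $M$ with a given $w$ is its *line* $w$. The shift $M\langle a,b\rangle$ raises bidegrees by $(a,b)$. In Hilbert series we write $q=s^2$.

Let $A\subset K$ be the subalgebra generated by the $e_{ij}$ with $i\ne j$. Put
$$z_i=e_{ii},\qquad \varphi_{ij}=e_{ij}e_{ji}=-\varphi_{ji},\qquad x_i=dz_i=\sum_{j\ne i}\varphi_{ij}.$$
The $x_i$ are cocycles of weight zero and bidegree $(2,0)$, and their sum is zero. Thus $A_\lambda$ is a differential graded module over the polynomial ring $S=k[x_1,\dots,x_4]$, and $K_\lambda=A_\lambda\otimes\Lambda(z_1,\dots,z_4)$ is its Koszul complex. We first study the $S$-modules
$$H(\lambda)=H^*(A_\lambda).$$
We also use the subring $R=k[x_3,x_4]$.

A finite-dimensional module over $S$ or $R$ has *type* $[a_1,\dots,a_r]$, where all $a_i\ge2$, if it is cyclic and its annihilator is generated by a regular sequence of forms of degrees $a_1,\dots,a_r,1,\dots,1$. We write $M=[a_1,\dots,a_r]\langle s,w\rangle$ if its generator has bidegree $(s,w)$.

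Up to a shift, such a module has Hilbert series $\prod_i(1+q+\dots+q^{a_i-1})$. Its socle is one-dimensional, so its dual has the same type. The type depends only on the space of operators by which linear forms act. We therefore allow linear changes of variables when comparing different weights.

### Symmetries

The maps $e_{ij}\mapsto e_{i+1,j+1}$ and $e_{ij}\mapsto-e_{5-j,5-i}$ are automorphisms of the bigraded complexes $A$ and $K$. They induce rotation and reflection of weights.

In both $A$ and $K$, the top monomial is the only monomial of its length, so it is not a boundary. Multiplication therefore gives Poincaré duality between weights $\lambda$ and $-\lambda$. It pairs $(s,w)$ with $(12-s,-w)$ in $A$, and with $(16-s,8-w)$ in $K$. The pairing on $A$ is compatible with the action of $S$.

**Lemma 1.** *The element $x_\lambda=\sum\lambda_ix_i$ annihilates $H(\lambda)$. If $\lambda_1\ne\lambda_2$, then the linear forms of $S$ and of $R$ give the same operators on $H(\lambda)$, and*
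$$H^*(K_\lambda)\cong H^*\big(A_\lambda\otimes\Lambda(z_3,z_4)\big)\otimes\Lambda(z,z')$$
*as bigraded spaces, with $z,z'$ in bidegree $(1,2)$.*

*Proof.* The odd derivation $De_{ij}=\sum_{a=1}^4e_{ia}e_{aj}$ has square zero; it is the Chevalley–Eilenberg differential of $\mathfrak{gl}_4$. Put $z'=\sum\lambda_iz_i$. On $A_\lambda$ we have $D=d+\partial+z'$, where $\partial$ is a derivation of $A$ that raises length by four.

Sorting $D^2z_i=0$ by length gives $\partial x_i=0$. Sorting $D^2|_{A_\lambda}=0$ by length gives $d\partial+\partial d=-x_\lambda$. So $x_\lambda$ has an $S$-linear null-homotopy.

If $\lambda_1\ne\lambda_2$, their difference is nonzero in $k$, because its absolute value is at most 6. Then $z=\sum z_i$, $z'$, $z_3$, $z_4$ form a basis of the span of the $z_i$, and likewise for the $x_i$. Finally, $dz=0$, and adjoining $z'$ forms the cone of a null-homotopic map. ∎

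## 3. Strings

Fix a pair $(b,c)$. The *string* $(b,c)$ consists of the weights $(\lambda_1,\lambda_2,b,c)$. Index them by $m=\lambda_1-\lambda_2$, and abbreviate $A_\lambda$ and $H(\lambda)$ to $A_m$ and $H_m$.

The notation $U\to V\to W\to$ denotes a long exact sequence whose connecting map $W\to U$ has bidegree $(1,-2)$.

**Lemma 2.** *For each string there are bigraded $R$-modules $N_m$, which vanish if $m<0$ or if the corresponding $\lambda_1$ is at least 3. For $m\ge1$ there are exact sequences of $R$-modules*
$$N_m\to H_{-m}\to N_{m-2}\langle1,1\rangle\to\tag{$-$}$$
$$N_{m-2}\langle1,m-3\rangle\to H_m\to N_m\langle2,m\rangle\to\tag{$+$}$$
*Each comes from a differential graded $R$-submodule of $A_{\mp m}$ and its quotient. For $m=0$, there is an inclusion $N_0\subset H_0$ such that $(a,a')\mapsto a+x_1a'$ is an isomorphism $N_0\oplus N_0\langle2,0\rangle\cong H_0$.*

*Proof.* Put $u=e_{12}$ and $v=e_{21}$. Let $B$ be the algebra on the other ten generators of $A$.

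Let $\mathfrak{sl}_2$ act on $B$ through the indices 1 and 2. For $j=3,4$, the pair $e_{1j},e_{2j}$ spans the standard representation $V$, and $e_{j1},e_{j2}$ spans its dual. The elements $e_{34},e_{43}$ are invariant. The lowering operator $F$ is given by $Fe_{1j}=e_{2j}$ and $Fe_{j2}=-e_{j1}$. It lowers $m$ by 2 and $w$ by 1.

On $B$ we have $d=d_0+uF$. The nonzero values of $d_0$ on generators are, for $a=1,2$,
$$d_0e_{a4}=e_{a3}e_{34},\qquad d_0e_{3a}=e_{34}e_{4a},\qquad d_0e_{43}=e_{41}e_{13}+e_{42}e_{23}.$$
So $d_0$, $x_3$ and $x_4$ commute with $\mathfrak{sl}_2$.

As a representation, $B$ is a sum of tensor powers $V^{\otimes r}$ with $r\le4$. Since $p\ge7$, the Clebsch–Gordan rule splits it into the simple modules $\operatorname{Sym}^rV$ with $r\le4$. Let $B_m=B\cap A_m$, and define
$$M_m=\ker(F|_{B_{-m}}),\qquad N_m=H^*(M_m,d_0).$$
Then $M_m=0$ for $m<0$. The other vanishing holds because the first two entries of a weight of $B$ are at most 2.

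Consider the subcomplex $A'_m=B_m\oplus uB_{m-2}$ of $A_m$.

- For $m\le1$, the map $F:B_m\to B_{m-2}$ is surjective. Hence $H^*(A'_m)=N_{-m}$.
- For $m\ge1$, it is injective. Its cokernel is the space of highest weight vectors in the copies of $\operatorname{Sym}^{m-2}V$, which is zero if $m=1$. Applying $F^{m-2}$ identifies this space with $M_{m-2}\langle0,m-2\rangle$. Since $u$ has bidegree $(1,-1)$, we get $H^*(A'_m)=N_{m-2}\langle1,m-3\rangle$.

Since $dv\in B$, we have $A_m/A'_m\cong A'_{m+2}\langle1,1\rangle$. This gives $(-)$ and $(+)$.

For $m=0$, the inclusion $M_0\to A'_0$ is a quasi-isomorphism, and so is multiplication by $uv$ from $M_0$ to $A_0/A'_0$. Since $x_1-uv\in B$, the last assertion follows. ∎

We record four consequences.

**End rule.** If $\lambda_1=3$, then $H_m=N_{m-2}\langle1,m-3\rangle$.

**Swap rule.** We have $H_{-1}=N_1$ and $H_1=N_1\langle2,1\rangle$. By rotation, whenever $\lambda_i=\lambda_{i+1}+1$, we get $H(\lambda)\cong H(\lambda')\langle2,1\rangle$, where $\lambda'$ is obtained by swapping these two entries.

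**Dimension bound.** By $(+)$, $\dim N_{m-2}\le\dim H_m+\dim N_m$. Hence
$$\dim H_0\le2(\dim H_2+\dim H_4+\dim H_6).\tag{2}$$

**Doubling rule.** If $N_0=[r]\langle s,w\rangle$, then $H_0=[2,r]\langle s,w\rangle$. Indeed, $R$ acts through a single linear form $y$. If $g$ generates $N_0$, then the elements $y^ig$ and $x_1y^ig$ with $i<r$ form a basis of $H_0$. So $H_0\cong k[x_1,y]/(y^r,\;x_1^2-ax_1y-a'y^2)$ for some $a,a'\in k$.

Conversely, suppose that $H_0$ has Hilbert series $s^a(1+q)^2$ and that $x_3$ or $x_4$ acts nontrivially on it. Then $N_0$ has series $s^a(1+q)$ and a nontrivial action. So $N_0$ has type $[2]$ and $H_0$ has type $[2,2]$.

We also need a lower bound to match (2).

**Lemma 3.** *If $\dim H(1,1,1,-3)\le6$, then $H(1,1,1,-3)=[2,3]\langle3,0\rangle$. If $\dim H(0)\le24$, then $H(0)=[2,3,4]\langle0,0\rangle$.*

*Proof.* In the first case put $r=3$ and $e=e_{14}e_{24}e_{34}$. In the second put $r=4$ and $e=1$. Let $n=\binom r2$.

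We have $A_\lambda=eE$, where $E$ is the weight zero part of $\Lambda(e_{ij}:i\ne j,\ i,j\le r)$. The space $E$ vanishes in degrees 1 and $2n-1$. So $e$ is a cocycle, and $e\prod_{i<j\le r}\varphi_{ij}$ is not a boundary.

For $f\in k[x_1,\dots,x_r]$, let $\theta(f)$ be the coefficient of this last monomial in $fe$. The functional $\theta$ is alternating under permutations of the variables. It is nonzero, since $\theta(x_1^2x_2)=2$ for $r=3$, and $\theta(x_1^3x_2^2x_3)=12$ for $r=4$.

Let $I$ be the ideal generated by the elementary symmetric polynomials. They form a regular sequence of degrees $1,\dots,r$. If $g$ is one of them, then $f\mapsto\theta(fg)$ is an alternating functional on forms of degree less than $n$. It vanishes, because each monomial of such a degree has two equal exponents.

Thus $\theta$ descends to $k[x_1,\dots,x_r]/I$ and is nonzero on its one-dimensional socle, which lies in degree $n$. So for $f\notin I$ there is an $f'$ with $\theta(ff')\ne0$, and hence $f[e]\neq0$. The annihilator of $[e]$ is therefore contained in $I$, which has codimension $r!$. The dimension hypothesis forces $[e]$ to generate, with annihilator $I$. ∎

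## 4. The computation

We use rotation, reflection and duality freely.

**Step 1: forced edges.** Let $\lambda$ be in one of the first three rows of the table. Equality holds in (1) for each set $U=\{i:\lambda_i>c\}$. So every monomial of weight $\lambda$ is $\prod_{\lambda_i>\lambda_j}e_{ij}$ times a product of elements $\varphi_{ij}$ with $\lambda_i=\lambda_j$.

The differential vanishes by parity. In the three rows, $H(\lambda)$ is respectively $k$, of type $[2]$, and of type $[2,2]$, with generator in degree 6, 5 and 4. Counting lengths gives
$$H(3,0,0,-3)=[2]\langle5,-1\rangle,\quad H(3,-2,1,-2)=[2]\langle5,0\rangle,\quad H(3,-3,1,-1)=k\langle6,0\rangle.$$

**Step 2: the strings $(0,-3)$ and $(-1,-2)$.** In both strings, the end and swap rules give $H_1=H_3\langle1,1\rangle$. The first string gives $H(2,1,0,-3)=[2]\langle6,0\rangle$. Reflecting, and then using the second string, we obtain
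$$H(3,0,-1,-2)=[2]\langle6,0\rangle,\qquad H(2,1,-1,-2)=[2]\langle7,1\rangle.$$
Swaps and symmetries now give all weights in rows four to six of the table. In particular, $H(3,-1,0,-2)=[2]\langle4,-1\rangle$.

**Step 3: the string $(1,-3)$.** Here $\dim H_2=2$, $\dim H_4=1$ and $H_6=0$. By (2), Lemma 3 and reflection,
$$H(3,-1,-1,-1)=[2,3]\langle3,0\rangle.$$

**Step 4: the string $(-1,-1)$.** The end rule gives $N:=N_2=[2,3]\langle2,-1\rangle$. Put $X=H_{-2}=H(0,2,-1,-1)$ and $Y=N_0\langle1,1\rangle$. Two swaps and a rotation give
$$H_2=H(2,0,-1,-1)\cong H(2,-1,-1,0)\langle4,2\rangle\cong X\langle4,2\rangle.$$
So the two sequences for $m=2$ become
$$N\to X\to Y\to,\qquad\qquad Y\langle-2,-4\rangle\to X\langle2,0\rangle\to N\to.$$
Line by line, ignoring $s$, they read
$$N^w\to X^w\to Y^w\to N^{w-2},\qquad N^{w+2}\to Y^{w+4}\to X^w\to N^w.$$
Since $N$ lies on line $-1$, we get
$$\dim X^w\le\dim Y^w\le\dim X^{w-4}\quad(w<-1),$$
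$$\dim X^w\le\dim Y^{w+4}\le\dim X^{w+4}\quad(w>-1).$$
As $X$ is finite-dimensional, it lies on line $-1$. For $w\ne1$ we then have $\dim Y^w\le\min(\dim X^w,\dim X^{w-4})=0$.

Both sequences therefore reduce to short exact sequences:
$$0\to Y\langle1,-2\rangle\to N\to X\to0,\qquad 0\to X\langle2,0\rangle\to N\to Y\langle-3,-2\rangle\to0.$$
On Hilbert series these say
$$X+sY=s^2X+s^{-3}Y=s^2(1+q)(1+q+q^2).$$
The unique solution is $X=s^2(1+q)^2$ and $Y=s^5(1+q)$.

Both modules are cyclic, being quotients of $N$. Also $X$ has a one-dimensional socle, since it embeds in $N$. The two quadrics of $R$ that annihilate $X$ are coprime, because a common linear factor would give a second socle element. So $X=[2,2]\langle2,-1\rangle$ and $N_0=[2]\langle4,0\rangle$. With the doubling rule, we obtain
$$H(2,-1,-1,0)=[2,2]\langle2,-1\rangle,\quad H(2,0,-1,-1)=[2,2]\langle6,1\rangle,\quad H(1,1,-1,-1)=[2,2]\langle4,0\rangle.$$

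**Step 5: the string $(0,-2)$.** Step 2 and the end rule give $N_2=[2]\langle3,-2\rangle$. By Step 4 and reflection, $H_0=H(1,1,0,-2)=[2,2]\langle6,1\rangle$.

By Lemma 1, both $\sum x_i$ and $x_3+3x_4$ annihilate $H_0$. Linear forms act on $H_0$ through a two-dimensional space, so $x_4$ acts nontrivially. Hence $N_0=[2]\langle6,1\rangle$, and $x_4$ acts nontrivially on $N_0$. The sequences for $m=2$ are
$$[2]\langle3,-2\rangle\to H(0,2,0,-2)\to[2]\langle7,2\rangle\to,\tag{3}$$
$$[2]\langle7,0\rangle\to H(2,0,0,-2)\to[2]\langle5,0\rangle\to.$$
In the second, both ends lie on line 0, so the connecting map vanishes. Thus $H(2,0,0,-2)$ has series $s^5(1+q)^2$, and $x_4$ acts nontrivially on it. Rotating to $(0,0,-2,2)$ and applying the converse doubling rule gives
$$H(2,0,0,-2)=[2,2]\langle5,0\rangle.$$
By duality, $H(2,-2,0,0)=[2,2]\langle3,0\rangle$.

**Step 6: the string $(1,-2)$.** Step 1 and the end rule give $N_3=[2]\langle4,-2\rangle$. Step 4 and reflection give $N_1=H(0,1,1,-2)=[2,2]\langle2,-1\rangle$. So $(+)$ for $m=3$ is
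$$[2,2]\langle3,-1\rangle\to H(2,-1,1,-2)\to[2]\langle6,1\rangle\to.\tag{4}$$

**Step 7: the string $(1,-1)$.** Step 1 and the end rule give $N_4=k\langle5,-3\rangle$. Step 2 gives $H_{-4}=[2]\langle7,1\rangle$. These lie on different lines, so $(-)$ for $m=4$ yields
$$N_2=[2]\langle6,0\rangle\oplus k\langle3,-2\rangle.$$

By Step 4, $H_{-2}=[2,2]\langle4,0\rangle$. Put $Y=N_0\langle1,1\rangle$, and let $g:[2]\langle6,0\rangle\to[2,2]\langle4,0\rangle$ be the restriction of the first map in $(-)$ for $m=2$. That sequence shows that $Y$ lies on lines 0 and 2, with
$$0\to\operatorname{coker}g\to Y^0\to k\langle2,0\rangle\to0,\qquad \dim Y^2=\dim\ker g.$$
In particular, $\dim Y^0=3+\dim\ker g$.

For $Z=H_2=H(1,-1,1,-1)$, the sequence $(+)$ is
$$Y\langle0,-2\rangle\to Z\to[2]\langle8,2\rangle\oplus k\langle5,0\rangle\to.$$
So $Z^2$ embeds in $[2]\langle8,2\rangle$, and $Z^{-2}$ is the quotient of $Y^0\langle0,-2\rangle$ by the image of $k\langle5,0\rangle$. The weight $(1,-1,1,-1)$ is a rotation of its negative, so $Z^2$ and $Z^{-2}$ are dual. Therefore
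$$2+\dim\ker g\le\dim Z^{-2}=\dim Z^2\le2.$$
It follows that $g$ is injective, that $k\langle5,0\rangle$ maps injectively, and that
$$H(1,-1,1,-1)=[2]\langle8,2\rangle\oplus[2]\langle2,-2\rangle.\tag{5}$$

Now $Y$ has series $s^2+s^4+s^6$. It has the cyclic submodule $\operatorname{coker}g$ in degrees 4 and 6, and the cyclic quotient $Z^{-2}\langle0,2\rangle$ in degrees 2 and 4. So $Y$ is cyclic, and $N_0=[3]\langle1,-1\rangle$. The doubling rule gives
$$H(0,0,1,-1)=[2,3]\langle1,-1\rangle.$$
Swaps and rotations give the other permutations of this weight.

**Step 8: the string $(0,0)$.** By Steps 7, 5 and 1, the dimensions of $H_2,H_4,H_6$ are $6,4,2$. By (2) and Lemma 3,
$$H(0)=[2,3,4]\langle0,0\rangle.$$

Call a weight *mixed* if it is a rotation of $(0,2,0,-2)$, $\pm(2,-1,1,-2)$ or $(1,-1,1,-1)$. There are 14 mixed weights. For each of the other 187 weights, the table has an entry $s^af_{a_1\dots a_r}$, and we have shown that $H(\lambda)$ has type $[a_1,\dots,a_r]$ with generator in degree $a$.

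## 5. Proof of the theorem

### The cohomology of $K$

Let $C$ be a differential bigraded module over $T=S$ or $T=R$, with $H^*(C)=[a_1,\dots,a_r]\langle s_0,w_0\rangle$. Filter its Koszul complex by the number of factors $z_i$. The second page of the resulting spectral sequence is $\operatorname{Tor}^T(H^*(C),k)$, and $\operatorname{Tor}_j$ lies on line $w_0+2j$. A higher differential would lower $j$ by at least 2 and $w$ by exactly 2, so all of them vanish.

Compute this Tor with the Koszul resolution on the defining regular sequence. The result is an exterior algebra shifted by $\langle s_0,w_0\rangle$. It has one generator of bidegree $(2a-1,2)$ for each relation of degree $a$, including the linear relations.

For $T=S$ there are four generators. We call this bigraded space a *block based at* $(s_0,w_0)$. Its Poincaré polynomial is $s^{s_0}f_{a_1\dots a_r}$. So for every weight that is not mixed, $H^*(K_\lambda)$ is one block, with polynomial $P_\lambda$.

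For the weights in (3), (4) and (5), $A_\lambda$ has a differential graded $R$-submodule such that its cohomology is the first displayed type and that of the quotient is the second. For (3) and (4) this is Lemma 2. For (5), take the lines $w>2$ together with the cocycles on line 2; only even lines occur in this weight.

Now adjoin $z_3,z_4$. By the case $T=R$ above, the cohomology lies in the following degrees.

| $\lambda$ | subcomplex | quotient |
|---|---|---|
| $(0,2,0,-2)$ | 3, 4, 6, 7 | 7, 8, 10, 11 |
| $(2,-1,1,-2)$ | 3, 6, 9 | 6, 7, 9, 10 |
| $(1,-1,1,-1)$ | 8, 9, 11, 12 | 2, 3, 5, 6 |

The connecting map goes from the quotient to the subcomplex and raises degree by one, so it vanishes in each row. By Lemma 1, $H^*(K_\lambda)$ is the sum of the two corresponding blocks. Duality gives the weight $(2,-2,1,-1)$.

Thus $H^*(K_\lambda)$ has Poincaré polynomial $P_\lambda$ for every $\lambda$.

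### Ravenel's spectral sequence collapses

First, for $\nu\in\mathbb Z^4$,
$$\sum\nu_i=0,\quad|\nu_i|\le6,\quad\sum\nu_ip^{i-1}\equiv0\pmod{p^4-1}\quad\Longrightarrow\quad\nu=0.\tag{6}$$
Indeed, the first two conditions and $p\ge7$ give $|\sum\nu_ip^{i-1}|<p^4-1$. So this sum is zero, and successive reduction modulo $p$ gives $\nu=0$.

By (6), internal degree determines weight, so differentials preserve weight. In weight $\lambda$, every length is congruent to $-\sum i\lambda_i$ modulo 4. A nonzero differential therefore lowers $\ell$ by at least 4, and $w$ by at least 6. It suffices to prove:

$(*)$ *$H^*(K_\lambda)$ has no two nonzero classes in bidegrees $(s,w)$ and $(s+1,w')$ with $w'\le w-6$.*

Suppose that there are two such classes. We may take them to be monomials in blocks, with $j$ and $j'$ exterior generators respectively.

If they lie in the same block, then $j'\le j-3$, so $j=4$ or $j'=0$. Then the first class has the highest degree in the block, or the second has the lowest. Both are impossible.

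Property $(*)$ is invariant under rotation and duality. So it remains to treat classes in different blocks for the weights (3), (4) and (5). Their blocks are based at $(s_0,-c)$ and $(s_1,c)$, where
$$(s_0,s_1,c)=(3,7,2),\quad(3,6,1),\quad(2,8,2).$$

- Suppose the first class is in the block at $(s_0,-c)$. Then $j'\le j-3-c$, which forces $c=1$, $j=4$ and $j'=0$. The degrees are 11 and 6, a contradiction.
- Suppose the first class is in the block at $(s_1,c)$. Then $j'\le j-3+c\le j-1$. Each of these blocks has at most two generators of degree 3, and the others have degree 1. Hence $s+1\le s_0+j'+4\le s_1+j\le s$, a contradiction.

So the spectral sequence collapses, and the theorem is proved. ∎

## 6. The application to $V(3)$

The Smith–Toda complex $V(3)$ exists for $p\ge7$ [T]. By the localization and change of rings theorems ([R2] and [R, §§6.1–6.2]), there is a convergent Adams–Novikov spectral sequence
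$$E_2=H^*(G)\otimes k[v_4^{\pm1}]\Longrightarrow\pi_*L_{K(4)}V(3).$$

**Corollary.** *For every $p\ge7$ this spectral sequence collapses, and $\pi_*L_{K(4)}V(3)\cong H^*(G)\otimes k[v_4^{\pm1}]$, graded by internal degree minus cohomological degree.*

*Proof.* Internal degrees are divisible by $2(p-1)$, and cohomological degrees are at most 16. For $p\ge11$ this excludes both differentials and extensions.

Let $p=7$. Only $d_{13}$ can be nonzero, but degrees alone do not exclude it.

*Possible sources.* Suppose that $d_{13}$ goes from weight $\lambda$ in degree $s$ to weight $-\mu$. By duality, $\mu$ occurs in degree $3-s$. One of $\lambda,\mu$ occurs in degree at most 1, so (6) applies and gives $\lambda+\mu=(-1,1,0,0)$.

By the table, the only solution is $(0,0,1,-1)$ in degree 1 together with $(-1,1,-1,1)$ in degree 2. Write $h_j=[t_1^{p^j}]$. The possible sources are then $h_2v_4^a$ and $h_1h_3v_4^a$. In particular, $v_4^a$ and $h_3v_4^a$ are cycles. It suffices to show that $d_{13}$ commutes up to sign with $h_1$ and $h_2$.

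*A bound on Ext.* Let $\mathcal E=\operatorname{Ext}_{BP_*BP}(BP_*,BP_*/I_4)$. Below internal degree $|v_4|=4800$, this is the cohomology of the algebra of Steenrod reduced powers. May's spectral sequence [R, §3.2] computes it from $\Lambda(h_{i,j})\otimes k[b_{i,j}]$, where the generators have filtrations 1 and 2, and $d_1h_{2,0}=\pm h_{1,0}h_{1,1}$.

The generators $h_{1,0},b_{1,0},h_{1,1},h_{2,0}$ lie in stems $11,82,83,95$. All others lie in stems at least 586. A monomial of filtration $s$ has stem at least $82\lfloor s/2\rfloor$.

*A pairing with the Moore spectrum.* The positive cell dimensions of $V(3)$ are the nonempty subset sums of $1,13,97,685$. Each is at most 111 or between 685 and 796. A class in one of these stems has filtration congruent to $8,9,10$ or $11$ modulo 12.

Filtration at least 20 gives stem at least 820. Filtration between 8 and 11 gives a stem in $[328,517]$ if only the first four generators occur, and a stem at least 832 otherwise. So $\pi_nV(3)=0$ in every positive cell dimension $n$.

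Thus $[V(3),V(3)]$ embeds in $\pi_0V(3)=\mathbb Z/p$. Hence $p$ annihilates $V(3)$. This excludes additive extensions and gives a unital pairing $V(0)\wedge V(3)\to V(3)$.

*The Leibniz rule.* The classes $h_1,h_2$ are defined in the $E_2$-term for $V(0)$. Their differentials $d_{13}$ map to $\mathcal E$ in filtration 14 and stems 82 and 586. The first of these groups has no May monomials. The only monomial for the second is $b_{1,0}^6h_{1,0}h_{1,1}$, which is a May boundary. Both groups vanish, so the Leibniz rule for the pairing gives the required commutation. ∎

## References

[Br] B. Broer, *Line bundles on the cotangent bundle of the flag variety*, Invent. Math. 113 (1993), 1–20.

[De] M. Demazure, *A very simple proof of Bott's theorem*, Invent. Math. 33 (1976), 271–272.

[DL] A. Dotto and B. V. Le Hung, *Cohomology of $p$-adic Chevalley groups*, arXiv:2507.13500.

[GWW] X. Gu, X. Wang and J. Wu, *The composition of R. Cohen's elements and the third periodic elements in stable homotopy groups of spheres*, arXiv:1903.02730.

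[Ko] D. Kongsgaard, *On the mod $p$ cohomology of pro-$p$ Iwahori subgroups of $\mathrm{SL}_n(\mathbb Q_p)$*, arXiv:2211.06819.

[KS] M. B. Kang and A. Salch, *The mod $p$ cohomology of the Morava stabilizer group at large primes*, arXiv:2410.24171.

[R] D. C. Ravenel, *Complex Cobordism and Stable Homotopy Groups of Spheres*, Academic Press, 1986.

[R2] D. C. Ravenel, *Nilpotence and Periodicity in Stable Homotopy Theory*, Ann. of Math. Studies 128, Princeton, 1992.

[S1] A. Salch, *The cohomology of the height four Morava stabilizer group at large primes*, arXiv:1607.01108.

[S2] A. Salch, *Ravenel's May spectral sequence collapses immediately at large primes*, arXiv:2312.17185.

[T] H. Toda, *On spectra realizing exterior parts of the Steenrod algebra*, Topology 10 (1971), 53–65.
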